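\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\title{\vspace{-0.8cm}An explicit Ramsey-type construction for comparability graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\subs}{\subseteq}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\maketitle
\sloppy

\begin{abstract}
The union of two comparability graphs on $n$ vertices always has a clique or an independent set of size at least $n^{1/3}$. Kor\'andi and Tomon used a random construction to show that this is tight up to a factor of $(\log n/\log\log n)^{2/3}$.

We give a short deterministic proof of their theorem, with a better bound. Our graph is defined by one parity rule. Its independent sets are bounded by repeated halving, and its cliques by a dimension count.

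With one more bit in each vertex, the same construction achieves the optimal order of magnitude $n^{1/3}$, which answers a question of Kor\'andi and Tomon. Another choice of the parameters disproves their conjecture on the off-diagonal case.
\end{abstract}

\section{Introduction}

Larman, Matou\v{s}ek, Pach and T\"or\H{o}csik \cite{LMPT94} proved that any $n$ convex sets in the plane include $n^{1/5}$ that are either pairwise disjoint or pairwise intersecting. The only geometric input of their proof is that disjointness can be described by four partial orders. This raises the question of how much can be deduced from partial orders alone.

The \emph{comparability graph} of a partial order joins two distinct elements when they are comparable. A set of vertices is \emph{homogeneous} if it is a clique or an independent set. Following Dumitrescu and T\'oth \cite{DT02}, we write $f_r(n)$ for the minimum, over all unions $G$ of $r$ comparability graphs on $n$ vertices, of $\max\{\alpha(G),\omega(G)\}$. Each of the $r$ graphs is perfect, so it can be properly colored with $\omega(G)$ colors. The product of these colorings shows that $n\le \alpha(G)\omega(G)^r$, and hence $f_r(n)\ge n^{1/(r+1)}$.

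For two partial orders, Dumitrescu and T\'oth obtained the upper bound $n^{0.4118}$. The correct exponent was found by Kor\'andi and Tomon \cite{KT20}.

\begin{theorem}[Kor\'andi--Tomon]\label{thm:KT}
For large $n$, some edge-disjoint union of two comparability graphs on $n$ vertices has no homogeneous set larger than $n^{1/3}(\frac{\log n}{\log\log n})^{2/3}$.\footnote{The proof in \cite{KT20} is for $n\to\infty$, and the statement there has equality in place of an upper bound. Up to rounding, the two forms are equivalent. Indeed, deleting all edges at a vertex keeps the graph an edge-disjoint union of two comparability graphs, and increases $\max\{\alpha,\omega\}$ by at most one. Repeating this, we attain every larger value up to $n$.}
\end{theorem}

More recently, Cames van Batenburg, Chudnovsky, Cook, Davies, Kim and Oum \cite{CCCDKO26} showed that $n=\alpha(G)\omega(G)^r$ is possible for every $r$ and every value of $\omega(G)$. Their examples come from graphs of large girth and have $\alpha(G)$ much larger than $\omega(G)$, so they do not give Theorem~\ref{thm:KT}. The only proof of that theorem known to us is the original one. It places independent random permutations in the cells of a grid, describes the maximal cliques of the resulting graph, and balances a binomial tail estimate against a union bound over these cliques.

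Our main purpose is to give a proof that needs none of these steps. We write the graph down explicitly, and its defining equation bounds all cliques at once, in a few lines of linear algebra. The outcome is the following statement, which implies Theorem~\ref{thm:KT} because $(\log n)^{1/3}=o\big((\log n/\log\log n)^{2/3}\big)$.

\begin{theorem}\label{mainthm}
For every $n\ge 2$, there is an explicit edge-disjoint union of two comparability graphs on $n$ vertices whose homogeneous sets have size $O\big((n\log n)^{1/3}\big)$.
\end{theorem}

From \cite{KT20} we keep the idea of placing the vertices on a grid and dividing the edges between the two orders according to their slope. Our parity rule is the condition of the CHSH game \cite{CHSH69}, imposed on dyadic rectangles of all shapes. Its smallest instance gives the complement of the eight-vertex graph associated with that game in \cite{CSW14}. Joining local assignments when they are consistent is a standard device \cite{FGLSS96}, and the dimension count is in the spirit of Smolensky's degree reduction \cite{S87}. No result of these papers is used in our proofs.

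\medskip
Kor\'andi and Tomon asked whether the logarithmic factor can be removed altogether. With one additional lemma, our construction shows that it can, so $f_2(n)=\Theta(n^{1/3})$.

\begin{theorem}\label{thm:sharp}
For every positive integer $n$, there is an explicit edge-disjoint union of two comparability graphs on $n$ vertices whose homogeneous sets have size at most $24n^{1/3}$.
\end{theorem}

They also conjectured that a union of two comparability graphs with no independent set of size three has a clique of size $n^{1-o(1)}$. The same lemma gives a counterexample.

\begin{theorem}\label{thm:offdiag}
For infinitely many $n$, there is an edge-disjoint union $G$ of two comparability graphs on $n$ vertices with $\alpha(G)\le 2$ and $\omega(G)\le n^{0.9}$.
\end{theorem}

Section~\ref{sect:main} contains the whole proof of Theorem~\ref{mainthm}, and thus of Theorem~\ref{thm:KT}. Theorems~\ref{thm:sharp} and~\ref{thm:offdiag} are proved in Section~\ref{sect:extra}, and Section~\ref{sect:open} collects some remaining questions.

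\section{Small homogeneous sets}\label{sect:main}

Here we define our graphs and prove Theorem~\ref{mainthm}. We write $x=\sum_{i\ge0}x_i2^i$ for the binary expansion of a nonnegative integer, and regard the digits as elements of $\F_2$. For $i,j\ge 0$, an \emph{$(i,j)$-box} is a rectangle of the form $[a2^i,(a+1)2^i)\times[b2^j,(b+1)2^j)$ with integers $a,b\ge0$. So two points $(x,y)$ and $(x',y')$ share an $(i,j)$-box if and only if $x_p=x'_p$ for all $p\ge i$ and $y_q=y'_q$ for all $q\ge j$.

Let $k$ be a positive integer and $D$ a finite set of positive integers. The main case is $D=[m]=\{1,\dots,m\}$. A vertex of the graph $G=G(k,D)$ consists of a \emph{position} $(x,y)\in\{0,\dots,k-1\}^2$ and \emph{labels} $c_{i,j}\in\F_2$, one for each pair $i,j\ge0$ with $i+j\in D$, such that
\begin{equation}\label{eq:rule}
c_{i+1,j}+c_{i,j+1}=x_iy_j\qquad\text{whenever } i+j+1\in D.
\end{equation}
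Two vertices \emph{clash at $(i,j)$} if their positions share an $(i,j)$-box but their labels $c_{i,j}$ differ. Distinct vertices are adjacent if they do not clash anywhere.

Given the position, \eqref{eq:rule} leaves exactly two choices for the labels on each \emph{diagonal} $i+j=s$, where $s\in D$. Hence $G$ has $k^22^{|D|}$ vertices. Note that distinct vertices with the same position always clash. We say that a vertex lies in a box if its position does.

\begin{claim}\label{cl:orders}
$G$ is the edge-disjoint union of two comparability graphs.
\end{claim}

\begin{proof}
For adjacent vertices $u$ and $v$ at positions $(x,y)$ and $(x',y')$, put
\[
u<_1v\ \text{ if }\ x\le x' \text{ and } y\le y',\qquad\quad
u<_2v\ \text{ if }\ x<x' \text{ and } y>y'.
\]
The two positions are distinct, so each edge belongs to exactly one relation, in exactly one direction. Suppose that $u<_tv<_tw$. Then the positions of $u$ and $w$ are distinct and satisfy the inequalities required for $<_t$. If an $(i,j)$-box with $i+j\in D$ contains $u$ and $w$, then it also contains $v$, so all three have the same label $c_{i,j}$. Thus $u$ and $w$ are adjacent, and $u<_tw$.
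\end{proof}

\begin{prop}\label{prop:indep}
$\alpha(G)\le 2^{|D|}$.
\end{prop}

\begin{proof}
We use induction on $|D|$. If $D=\emptyset$, then $G$ is complete. Otherwise, let $I$ be an independent set with $|I|\ge2$, and let $B$ be the smallest box containing it. As $I$ is not contained in a half of $B$, it has vertices $u,v$ in opposite quarters of $B$. (If just one side of $B$ has length $1$, take them in opposite halves. If both do, take any two vertices.) Every box containing $u$ and $v$ contains $B$. Since $u$ and $v$ clash, all of $I$ lies in one $(i,j)$-box with $s=i+j\in D$.

Split $I$ into two parts according to the value of $c_{i,j}$. Suppose that two vertices of the same part share an $(i',j')$-box with $i'+j'=s$. Adding up \eqref{eq:rule} along the diagonal expresses $c_{i,j}+c_{i',j'}$ as a sum of products $x_py_q$ with $p\ge\min\{i,i'\}$ and $q\ge\min\{j,j'\}$. The two vertices agree in all these digits and in $c_{i,j}$, so they agree in $c_{i',j'}$.

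Hence any two vertices of the same part must clash on a diagonal other than $s$. Erasing diagonal $s$ therefore turns each part into an independent set of the same size in $G(k,D\setminus\{s\})$, and $|I|\le2\cdot2^{|D|-1}$.
\end{proof}

For a set $S$ of vertices, let $N_{i,j}(S)$ be the number of $(i,j)$-boxes that meet $S$.

\begin{prop}\label{prop:clique}
If $[m]\subs D$, then every clique $S$ of $G$ satisfies $|S|\le\sum_{i+j=m}N_{i,j}(S)$.
\end{prop}

\begin{proof}
Let $F_{i,j}$ be the space of functions $S\to\F_2$ that are constant on each $(i,j)$-box. It is closed under products and has dimension $N_{i,j}(S)$. Since $S$ is a clique, $\dim F_{0,0}=|S|$, and $c_{i,j}\in F_{i,j}$ whenever $i+j\in D$.

Let $i+j<m$. The four quarters of an $(i+1,j+1)$-box are the $(i,j)$-boxes in it, and they are distinguished by the two bits $x_i,y_j$. So every $f\in F_{i,j}$ can be written as $f_0+f_1x_i+f_2y_j+f_3x_iy_j$ with $f_0,\dots,f_3\in F_{i+1,j+1}$. By \eqref{eq:rule},
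\[
f=(f_0+f_1x_i+f_3c_{i,j+1})+(f_2y_j+f_3c_{i+1,j})\in F_{i,j+1}+F_{i+1,j}.
\]
Iterating this gives $F_{0,0}\subs\sum_{i+j=m}F_{i,j}$, and we finish by comparing dimensions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
The graph $G=G(k,[m])$ has $k^22^m$ vertices, $\alpha(G)\le2^m$, and
\[
\omega(G)\le\sum_{i+j=m}\Big(\frac{k}{2^i}+1\Big)\Big(\frac{k}{2^j}+1\Big)\le(m+1)\Big(\frac{k^2}{2^m}+1\Big)+4k.
\]
Take the least $m\ge1$ with $8^m\ge n\log n$, and let $k=\lceil\sqrt{n/2^m}\,\rceil$. Then both bounds are $O\big((n\log n)^{1/3}\big)$, and $G$ has at least $n$ vertices. Restrict the two orders of Claim~\ref{cl:orders} to any $n$ of them.
\end{proof}

\section{Smaller cliques}\label{sect:extra}

We now turn to Theorems~\ref{thm:sharp} and~\ref{thm:offdiag}. The logarithm in Theorem~\ref{mainthm} comes from the number of terms in Proposition~\ref{prop:clique}. The next lemma shows that one extra diagonal makes these terms decay geometrically towards the middle of the sum.

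\begin{lemma}\label{lem:decay}
Let $S$ be a clique of $G(2^m,D)$, let $s\in D$ and $0\le i,j\le m$, and put
\[
P=\{(p,q): p+q=s-1,\ i\le p<m,\ j\le q<m\}.
\]
Then $N_{i,j}(S)\le(3/4)^{|P|/2}\,2^{2m-i-j}$.
\end{lemma}

\begin{proof}
Let $T$ be the set of positions whose $(i,j)$-box meets $S$, so that $|T|=2^{i+j}N_{i,j}(S)$.

Fix $(p,q)\in P$ and a $(p+1,q+1)$-box. On the vertices of $S$ in this box, $c_{p+1,q}$ depends only on $y_q$, and $c_{p,q+1}$ only on $x_p$. If $S$ had a vertex in each of the four quarters, then adding the equations $c_{p+1,q}+c_{p,q+1}=x_py_q$ for these four vertices would give $0=1$. So we can mark one quarter of each such box that misses $S$. As $p\ge i$ and $q\ge j$, the marked quarter also misses $T$.

For a position $(x,y)$, consider the marked quarter of its $(p+1,q+1)$-box. Let $a_p=0$ if $x_p$ has the same value as on this quarter, and $a_p=1$ otherwise. Define $b_q$ in the same way using $y_q$. Then $(a_p,b_q)\ne(0,0)$ on $T$. We define two real weights for each position by
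\[
W=\prod_{(p,q)\in P}g(a_p,b_q),\qquad W'=\prod_{(p,q)\in P}g(b_q,a_p),
\]
where
\[
g(0,0)=0,\qquad g(0,1)=2,\qquad g(1,0)=2/3,\qquad g(1,1)=4/3.
\]

The factor $g(a_p,b_q)$ does not depend on $y_0,\dots,y_{q-1}$. Changing $y_q$ changes $b_q$ and preserves $a_p$, so the average of this factor over $y_q$ is $1$. Different pairs in $P$ have different $q$, so by averaging over $y_0,y_1,\dots,y_{m-1}$ in this order, we see that $W$ has mean $1$ over all $4^m$ positions. Exchanging the roles of $x$ and $y$ gives the same for $W'$.

If $(a,b)\ne(0,0)$, then $g(a,b)g(b,a)\ge4/3$. Hence $W+W'\ge2\sqrt{WW'}\ge2(4/3)^{|P|/2}$ on $T$. The weights are nonnegative everywhere, so summing over the positions yields $|T|(4/3)^{|P|/2}\le4^m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
For $n\le16$, the empty graph will do. Otherwise, take the least $m$ with $2\cdot8^m\ge n$. Then $m\ge2$ and $8^m<4n$. Let $h=\lfloor m/2\rfloor$ and $G=G(2^m,[m]\cup\{m+h\})$. This graph has $2\cdot8^m$ vertices, and $\alpha(G)\le2^{m+1}$ by Proposition~\ref{prop:indep}.

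Apply Lemma~\ref{lem:decay} with $s=m+h$ and $i+j=m$. The pairs in $P$ correspond to the integers $p$ with $\max\{i,h\}\le p<\min\{m,i+h\}$, so
\[
|P|=\min\{i,\,j,\,h,\,m-h\}=\min\{i,j\}.
\]
Proposition~\ref{prop:clique} now gives
\[
\omega(G)\le2^m\sum_{i+j=m}(3/4)^{\min\{i,j\}/2}\le\frac{2^{m+1}}{1-\sqrt3/2}<15\cdot2^m.
\]
As $15\cdot2^m<15(4n)^{1/3}<24n^{1/3}$, any $n$ vertices of $G$ induce a suitable graph.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:offdiag}]
For $m\ge1$, the graph $G=G(2^m,\{m\})$ has $n=2\cdot4^m$ vertices, and $\alpha(G)\le2$ by Proposition~\ref{prop:indep}. Apply Lemma~\ref{lem:decay} with $s=m$ and $i=j=0$. Then $|P|=m$, so every clique $S$ satisfies
\[
|S|=N_{0,0}(S)\le(3/4)^{m/2}4^m=(\sqrt{12})^m<n^{0.9},
\]
where we used $\log_4\sqrt{12}<0.897$.
\end{proof}

\section{Concluding remarks}\label{sect:open}

The off-diagonal conjecture in \cite{KT20} was motivated by rectangle Delaunay graphs, which have bounded clique number and whose complements are unions of two comparability graphs. It was recently shown in \cite{K26} that these graphs do have independent sets of size $n^{1-o(1)}$. By Theorem~\ref{thm:offdiag}, this cannot be deduced from those two properties alone.

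The conjecture was also stated for unions of two perfect graphs. In that form, a counterexample already follows from the Hasse diagrams with independence number $O(n^{3/4})$ constructed by Suk and Tomon \cite{ST21}, since the complement of a Hasse diagram is the union of a comparability graph and an incomparability graph. For two comparability graphs, the right exponent lies between $1/2$ and $0.897$.

\begin{problem}
What is the infimum of the numbers $\gamma$ such that, for infinitely many $n$, some union $G$ of two comparability graphs on $n$ vertices has $\alpha(G)\le2$ and $\omega(G)\le n^{\gamma}$?
\end{problem}

Finally, our argument does not determine the exponent of $f_r(n)$ for $r\ge3$. The proof of Claim~\ref{cl:orders} extends to positions in a $d$-dimensional grid, but it then uses $2^{d-1}$ partial orders, one for each pair of opposite orthants.

\end{document}
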